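\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\MO}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathcal Z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bmm}{\mathbf m}
\newcommand{\be}{\mathbf e}
\newcommand{\bn}{\mathbf n}
\newcommand{\bb}{\mathbf b}
\newcommand{\g}{\gamma}
\newcommand{\n}{\nabla}
\newcommand{\pt}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\dist}{dist}
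\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Axially symmetric jets with arbitrary vorticity]{Axially symmetric subsonic jets for the full Euler system with arbitrary vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence and uniqueness of three-dimensional axially symmetric subsonic jets without swirl for the steady full Euler system, provided the incoming Mach number is below a constant that depends only on the nozzle and the adiabatic exponent. Neither the size nor the sign of the vorticity is restricted. Beyond this constant the jet persists until its maximal Mach number tends to one. The flow may contain a stagnation zone next to the wall. The usual sign condition on the incoming data excludes such a zone, and we show that this condition is sharp. For convex nozzles we give an explicit range of existence and identify the critical outer pressure. The main new estimate is a lower bound for the pressure that is independent of the vorticity.
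\end{abstract}

\keywords{Euler system, subsonic jet, free boundary, large vorticity, critical mass flux.}
\subjclass[2020]{35Q31, 35R35, 35J20, 35M32, 76N10}
\maketitle

\section{Introduction and main results}

\subsection{Background and motivation}
A gas that leaves a nozzle and enters an atmosphere at rest forms a jet, whose surface is a free boundary of constant pressure. For irrotational flows the existence theory rests on the variational method of Alt, Caffarelli and Friedman (\cite{AC81,ACF84}). It gave axially symmetric incompressible jets in \cite{ACF83} and subsonic ones in \cite{ACF85}. For incompressible jets with vorticity see \cite{CD} and the references in \cite{CG}.

Li, Shi, Tang and Xie (\cite{LSTX}) found that the stream function equation of a rotational subsonic flow is still variational. They proved existence and uniqueness of planar jets with large vorticity, under a sign condition at the wall. Their critical mass flux is described by an alternative: either the flow becomes sonic, or the family of uniformly subsonic solutions cannot be continued.

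The two closest results in the axially symmetric case are due to Li. In \cite{Li1} the incoming Bernoulli and entropy functions satisfy $|\bar B''|+|\bar S''|\le\kappa y^2$ with $\kappa$ small, together with $\bar B'\ge0$ and $\bar S'=0$ at the wall. A jet is obtained when the mass flux lies between $\kappa^{1/(4\g)}$ and a small constant. In \cite{Li2} the vorticity may be large, but the incoming velocity must satisfy $\bar u'/y\to0$ at the axis and $(\bar u'/y)'\ge0$, and the admissible range of the flux depends on $\bar u$. Both papers prove uniqueness of the outer pressure. Neither proves uniqueness of the flow or reaches a critical flux.

For fixed planar nozzles, Chen, Huang, Wang and Xiang (\cite{CHWX}) removed smallness and convexity assumptions by using the equations for the pressure and the flow angle, while keeping sign conditions at the walls. Stagnation regions of obstacle type in fixed planar nozzles were studied in \cite{LLSX}. Here we treat axially symmetric jets with no smallness, convexity or sign assumption on the vorticity.

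\subsection{The problem and main results}
Let $x$ be the axial coordinate and $y$ the distance to the axis. A steady axially symmetric flow of a polytropic gas without swirl has density $\rho$, velocity $\bu=(u,v)$ and pressure $p$ satisfying
\begin{equation}\label{euler}
\n\cdot(y\rho\bu)=0,\qquad \n\cdot(y\rho\bu\otimes\bu)+y\n p=0,\qquad \n\cdot(y\rho B\bu)=0 .
\end{equation}
With $\g>1$, the Bernoulli function, entropy function and Mach number are
\[
B=\frac{|\bu|^2}2+\frac{\g p}{(\g-1)\rho},\qquad S=\frac{\g p}{(\g-1)\rho^\g},\qquad M=|\bu|\sqrt{\frac{\rho}{\g p}} .
\]
The axis is $\N_0=\{y=0\}$. As in \cite{Li1}, the wall is
\begin{equation}\label{nozzle}
\N=\{x=N(y),\ 1\le y<\bar H\},\qquad N(1)=0,\qquad \lim_{y\to\bar H-}N(y)=-\infty,
\end{equation}
and it is of class $C^{1,\bar\alpha}$. By this we mean that $N\in C^1([1,\bar H))$ and that the angle $\theta_\N\in(-\pi,0)$ with $\cot\theta_\N=N'$ is uniformly $\bar\alpha$-H\"older continuous in arclength. Since $\N$ has finite height, it follows that $N'\to-\infty$ as $y\to\bar H$. The orifice is $A=(0,1)$. We call the nozzle \emph{convex} if $N$ is concave.

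An \emph{incoming state} consists of positive functions $\bar\rho,\bar u\in C^{1,1}([0,\bar H])$ and a constant $\bar p>0$ such that $\bar M=\bar u\sqrt{\bar\rho/(\g\bar p)}$ belongs to
\[
\mathscr A=\{\bar M\in C^{1,1}([0,\bar H]):\ 0<\bar M<1,\ \bar M'(0)=0\}.
\]
The condition $\bar M'(0)=0$ only says that $\bar M$ is differentiable across the axis in $\R^3$. The mass flux is $Q=\int_0^{\bar H}y\bar\rho\bar u\,dy$.

\begin{problem}\label{P1}
Given an incoming state, find a constant $\ul p$, a curve $\Gamma$ and a flow $(\rho,\bu,p)$ with the following properties.
\begin{enumerate}
\item $\Gamma=\{x=\Upsilon(y),\ \ul H<y<1\}$, where $\ul H\in(0,1)$, $\Upsilon$ is $C^1$, $\Upsilon(1-)=0$ and $\Upsilon(\ul H+)=+\infty$. The region bounded by $\N_0$, $\N$ and $\Gamma$ is denoted by $\MO$.
\item The flow is bounded and continuous in $\overline\MO$, with $\rho,p>0$ and $\sup M<1$. It solves \eqref{euler} in $\MO$ in the sense of distributions, $\bu$ is tangent to $\pt\MO$, and $p=\ul p$ on $\Gamma$.
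\item The flow is $C^1$ in $\MO_+=\MO\cap\{v<0\}$. The \emph{stagnation zone} $\Z=\MO\setminus\MO_+$, which may be empty, is a union of horizontal segments in $\{y>1\}$ that end on $\N$. On each of them $\bu=0$ and $\rho,p$ are constant.
\item Locally uniformly in $y$, the flow tends to $(\bar\rho,\bar u,0,\bar p)$ on $(0,\bar H)$ as $x\to-\infty$. It tends to $(\ul\rho,\ul u,0,\ul p)$ on $(0,\ul H)$ as $x\to+\infty$, for some positive functions $\ul\rho,\ul u$.
\end{enumerate}
\end{problem}

The jets of \cite{Li1,Li2} are solutions with $\Z=\emptyset$. Our main result is the following.

\begin{theorem}\label{T1}
Let $\N$ be as above.
\begin{itemize}
\item[(a)] (Existence) There are constants $M_0\in(0,1)$ and $C_0$, depending only on $\g$ and $\N$, such that Problem \ref{P1} has a solution for every incoming state with $\max\bar M\le M_0$. It satisfies $\sup M\le C_0\max\bar M$.
\item[(b)] (Uniqueness) For every incoming state there is at most one solution $(\rho,\bu,p,\Gamma,\ul p)$.
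\item[(c)] (Properties) Every solution satisfies the following, for all $\alpha\in(0,1)$.
\begin{itemize}
\item[(i)] $\Upsilon\in C^{2,\alpha}_{\rm loc}((\ul H,1))$ and $\Upsilon'(1-)=N'(1)$. For large $x$, $\Gamma$ is a graph $y=f(x)$ with $f\to\ul H$ and $f'\to0$ as $x\to+\infty$.
\item[(ii)] The flow belongs to $C^{1,\alpha}_{\rm loc}(\MO_+)$, and the limits in {\rm(4)} hold in $C^{1,\alpha}_{\rm loc}$.
\item[(iii)] If $\bar M'(\bar H)\ge0$, then $\Z=\emptyset$, so that $v<0$ in all of $\MO$.
\end{itemize}
\item[(d)] (Continuation to the sonic state) Solvability and $\sup M$ depend on the incoming state only through $\bar M$. Put $\mathfrak M(\bar M)=\sup M$ if there is a solution, and $\mathfrak M(\bar M)=1$ otherwise. If $\bar M_n,\bar M\in\mathscr A$ and $\bar M_n\to\bar M$ uniformly with bounded $C^{1,1}$ norms, then $\mathfrak M(\bar M_n)\to\mathfrak M(\bar M)$.
\end{itemize}
\end{theorem}

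Part (d) says that a subsonic jet can cease to exist only by becoming sonic. We apply it to the setting of \cite{Li1}, where positive functions $\bar B,\bar S$ are given and $Q$ varies. Put $\bar D=\bar B\bar S^{-1/\g}$, $D_*=\min\bar D$ and $D^*=\max\bar D$. In terms of $\ell=(\g\bar p/(\g-1))^{(\g-1)/\g}$ one has
\begin{equation}\label{Qell}
\bar M^2=\frac2{\g-1}\Big(\frac{\bar D}{\ell}-1\Big),\qquad
Q(\ell)=\int_0^{\bar H}y\,\bar S^{-\frac1{2\g}}\ell^{\frac1{\g-1}}\sqrt{2(\bar D-\ell)}\,dy .
\end{equation}
Thus $0<\bar M<1$ exactly when $2D^*/(\g+1)<\ell<D_*$. On this interval $Q(\ell)$ is strictly decreasing. We denote its range by $(Q_-,Q_+)$, so that $Q_-=Q(D_*)$.

\begin{theorem}[Critical mass flux]\label{T2}
Let $\bar B,\bar S\in C^{1,1}([0,\bar H])$ be positive, with $\bar D'(0)=0$ and
\begin{equation}\label{oscD}
D^*/D_*<1+\tfrac{\g-1}2M_0^2 .
\end{equation}
Then there is $Q_c\in(Q_-,Q_+)$ such that Problem \ref{P1} has exactly one solution for each $Q\in(Q_-,Q_c)$ and none for $Q=Q_c$. Moreover $\sup M\to1$ as $Q\to Q_c-$.
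\end{theorem}

\begin{theorem}[Convex nozzles]\label{T3}
Write $\mu=\max\bar M$ and $M_1=\big((\g+3)\bar H^2\big)^{-1}$.
\begin{itemize}
\item[(a)] If the nozzle is convex, every solution satisfies $p\ge\ul p$ and
\begin{equation}\label{supM}
2+(\g-1)\sup M^2=\big(2+(\g-1)\mu^2\big)\big(\bar p/\ul p\big)^{\frac{\g-1}\g}.
\end{equation}
In particular, in Theorem \ref{T2} the outer pressure tends to $\frac{\g-1}\g\big(\frac{2D^*}{\g+1}\big)^{\g/(\g-1)}$ as $Q\to Q_c-$.
\item[(b)] If the nozzle is convex and $\mu\le M_1$, then Problem \ref{P1} has a solution.
\item[(c)] If $\mu\le M_1$ and $\bar M'(\bar H)<0$, then there is a smooth convex nozzle for which $\Z$ has interior points. For this nozzle no solution has $v<0$ throughout $\MO$.
\end{itemize}
\end{theorem}

\begin{remark}
For small $\kappa$, the hypotheses of \cite[Theorem 1]{Li1} imply \eqref{oscD} and $\bar M'(\bar H)\ge0$. Condition \eqref{oscD} involves no derivative, and it allows $\bar B$ and $\bar S$ separately to vary by any amount. The interval $(Q_-,Q_c)$ cannot be prolonged at either end.

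If $\bar u$ and $\bar S$ are prescribed instead, as in \cite{LSTX,Li2}, then $\bar M$ is a fixed profile times $Q^{-(\g-1)/2}$. Theorem \ref{T1} then gives a unique jet for all $Q$ above a critical value, at which $\sup M\to1$.
\end{remark}

\begin{remark}
Some bound on $\bar M$ is necessary. Every solution satisfies $\int_0^{\bar H}y\bar M\,dy<\frac12$; see Section \ref{ss:parallel}. For constant $\bar M$ this reads $\mu<\bar H^{-2}$, so $M_1$ is optimal up to the factor $\g+3$.
\end{remark}

\begin{remark}
We do not decide whether subsonic jets can reappear for some $Q>Q_c$. If they do, Theorem \ref{T1}(b)--(d) applies to them. Uniqueness is asserted within the class of Problem \ref{P1}, which contains no flows with closed streamlines. Swirl is not treated.
\end{remark}

The proof uses the variational structure and the subsonic truncation of \cite{LSTX,Li1}, and it follows the general scheme of \cite{ACF85}. The entropy is removed by the substitution principle of Munk and Prim (\cite{MP}). Three further ingredients replace the assumptions on the vorticity.

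First, parallel flows of constant pressure minimize the energy. They are therefore barriers, although no comparison principle is available in general. Second, when $x$ is regarded as a function of $y$ and the stream function, the axial momentum equation is monotone. Uniqueness then follows from a flux argument of the kind used by Jenkins and Serrin (\cite{JS}). Coordinates of this type were used for uniqueness of planar flows in \cite{CHWX,CG}. Third, the pressure and the flow angle solve an elliptic system that does not contain the vorticity. In the planar case this was exploited in \cite{CHWX}. In the axially symmetric case we obtain a minimum principle for the pressure, and the bound on the angle given by $v<0$ yields an estimate at the wall.

Sections \ref{s:stream} and \ref{s:var} set up the truncated variational problem. Sections \ref{s:reg}--\ref{s:far} solve the jet problem for the truncated gas, and Section \ref{s:uniq} proves uniqueness. Section \ref{s:press} contains the pressure estimates. The theorems are proved in Section \ref{s:proof}, and the appendix deals with the axis. Throughout, $X=(x,y)$, $\n^\perp=(\pt_y,-\pt_x)$, and repeated indices are summed.

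\section{Stream function formulation and the truncated gas}\label{s:stream}

\subsection{Reduction to isentropic flows}
Given a solution of Problem \ref{P1}, define $\psi$ by $\n^\perp\psi=y\rho\bu$ and $\psi=0$ on $\N_0$. Let $\bar\psi(y)$ and $\ul\psi(y)$ be the stream functions of the two limiting states. By (2) and (4), $\psi=Q=\bar\psi(\bar H)=\ul\psi(\ul H)$ on $\N\cup\Gamma$, and $\psi=Q$ on $\Z$ as well.

Along the horizontal line at height $y$, $\psi$ increases strictly in $\MO_+$. It goes from $\bar\psi(y)$ to $\ul\psi(y)$ if $y\le\ul H$, and from $\bar\psi(y)$ to $Q$ otherwise. Hence $\MO_+=\MO\cap\{\psi<Q\}$. For $0<z<Q$ the level set $\{\psi=z\}$ is the single streamline
\begin{equation}\label{xi}
x=\xi(y,z),\qquad \ul\psi^{-1}(z)<y<\bar\psi^{-1}(z),
\end{equation}
which comes from $x=-\infty$. So $B$ and $S$ are the functions of $\psi$ determined by the incoming state. By (3) and continuity this is also true in $\Z$.

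In particular $\sigma=\rho(\bar p/p)^{1/\g}$ equals $\bar\rho(\bar\psi^{-1}(\psi))$. The substitution
\[
(\rho,\bu,p)\longmapsto\Big(\frac\rho\sigma,\ \sqrt{\frac{\sigma}{\g\bar p}}\,\bu,\ \frac p{\g\bar p}\Big)
\]
divides $\rho\bu\otimes\bu$ and $p$ by the same constant, and multiplies $\rho\bu$ and $B$ by functions of $\psi$. It therefore preserves \eqref{euler}, the streamlines and $M$. The new flow has $p=\rho^\g/\g$ and incoming state $(1,\bar M,1/\g)$. The substitution can be reversed, and it preserves the regularity asserted in Theorem \ref{T1}.

Except in the proof of Theorem \ref{T2}, we assume from now on that
\[
(\bar\rho,\bar u,\bar p)=(1,\bar M,1/\g),\qquad \bar\psi(y)=\int_0^ys\bar M(s)\,ds,\qquad Q=\bar\psi(\bar H).
\]
Then $B=\B(\psi)$, where
\begin{equation}\label{Bdef}
\B(\bar\psi(y))=\frac{\bar M^2(y)}2+\frac1{\g-1},\qquad \B'(\bar\psi(y))=\frac{\bar M'(y)}y .
\end{equation}
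Thus $\B'$ is bounded and locally Lipschitz on $(0,Q]$. We set $\B(z)=\B(0)$ for $z<0$.

\subsection{Subsonic truncation}
Consider the states with $B=s\in[\frac1{\g-1},\frac1{\g-1}+\frac12]$, and put
\[
t=\rho^2|\bu|^2=2\rho^2\Big(s-\frac{\rho^{\g-1}}{\g-1}\Big),\qquad \varrho_0(s)=((\g-1)s)^{\frac1{\g-1}},\qquad g^*=\Big(\frac{\g+1}2\Big)^{\frac1{\g-1}} .
\]
As $\rho$ decreases from $\varrho_0$ to $\varrho_0/g^*$, the Mach number increases from $0$ to $1$, and $t$ increases from $0$ to $t_c(s)=(\varrho_0/g^*)^{\g+1}\le1$. So for $t<t_c(s)$, both $1/\rho$ and $M^2$ are smooth functions of $(t,s)$ that increase in $t$, and $1/\rho\le g^*$.

Fix $\eps\in(0,\frac12]$ with $\max\bar M\le1-\eps$. Let $\varpi$ be smooth and nonincreasing, equal to $1$ on $[0,1-\eps]$ and to $0$ on $[1-\eps/2,\infty)$. Put
\[
G(t,s)=\varpi(M)/\rho+(1-\varpi(M))g^*\quad\text{for }t<t_c(s),
\]
and $G=g^*$ otherwise. Then $G$ is smooth and nondecreasing in $t$. Define
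\[
g(t,z)=G(t,\B(z)),\qquad P(z)=\varrho_0(\B(z))^\g/\g,
\]
\[
F(m,z)=P(z)+\int_0^m s\,g(s^2,z)\,ds,\qquad \Pi=F-mF_m .
\]
Here $P$ is the stagnation pressure, and $\min P>\bar p$. Since $\Pi_m=-mF_{mm}$, there are constants \emph{depending only on $\g$ and $\eps$} such that
\begin{equation}\label{ell}
c\le g\le F_{mm}\le C,\qquad cm^2\le P(z)-\Pi(m,z)\le Cm^2 .
\end{equation}
Moreover
\begin{equation}\label{Fz}
|F_z|+|\Pi_z|\le C|\B'|,\qquad F(m,z)-\tfrac12g^*m^2\ \text{ is independent of $m$ for }m\ge1 .
\end{equation}
Finally, $\Pi_z$ is the product of $\B'(z)$ and a continuous factor, which equals $\varrho_0(\B(z))>0$ at $m=0$.

To a function $\psi\le Q$ we associate
\begin{equation}\label{flow}
m=\frac{|\n\psi|}y,\qquad \rho=\frac1{g(m^2,\psi)},\qquad \bu=\frac{\n^\perp\psi}{y\rho},\qquad p=\Pi(m,\psi).
\end{equation}
Then $|\bu|=F_m$ and $dp=F_z\,d\psi-\frac\rho2\,d|\bu|^2$. As long as $m$ corresponds to a Mach number at most $1-\eps$, this is the state of the true gas with $B=\B(\psi)$.

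Put $\mathscr D\psi=\n\cdot(g\n\psi/y)=u_y-v_x$. The formula for $dp$ gives
\begin{equation}\label{crocco}
\rho\bu\cdot\n\bu+\n p=\big(F_z-y^{-1}\mathscr D\psi\big)\n\psi .
\end{equation}
Hence the momentum equation follows from
\begin{equation}\label{EL}
\mathscr D\psi=yF_z(m,\psi),
\end{equation}
and is equivalent to it where $\n\psi\neq0$. The matrix $a_{ij}=g\delta_{ij}+2g_t\psi_i\psi_j/y^2$ has eigenvalues $g$ and $F_{mm}$. With $\mathscr L=a_{ij}\pt_{ij}-y^{-1}a_{i2}\pt_i$ one has $\mathscr D\psi=y^{-1}\mathscr L\psi+y(F_z-\Pi_z)$. So \eqref{EL} can be written as
\begin{equation}\label{nondiv}
\mathscr L\psi=y^2\Pi_z(m,\psi).
\end{equation}

\subsection{Parallel flows and the reformulated problem}\label{ss:parallel}
For $p\le\bar p$ let $\mathfrak m(p,z)>0$ be the solution of $\Pi(\mathfrak m,z)=p$. The parallel flow with constant pressure $p$ is given by
\[
\frac{y^2}2=\int_0^{\Psi(y)}\frac{dz}{\mathfrak m(p,z)} .
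\]
It reaches the value $Q$ at a height $H$, which increases from $0$ to $\bar H$ as $p$ increases from $-\infty$ to $\bar p$. We denote it by $\Psi_H$ and extend it by $Q$ for $y\ge H$. We write $p_H$ for its pressure, and put
\[
\Lambda_H=\mathfrak m(p_H,Q),\qquad \lambda_H=P(Q)-p_H\ge P(Q)-\bar p>0 .
\]
By \eqref{crocco}, $\Psi_H$ solves \eqref{EL} for $0<y<H$. It is comparable to $y^2$ and nonincreasing in $H$. Also $\Psi_{\bar H}=\bar\psi$, and $\lambda_H\to\infty$ as $H\to0$.

\begin{problem}\label{P2}
Find $H\in(0,1)$, a curve $\Gamma$ as in Problem \ref{P1}(1) with $\ul H=H$, and $\psi\in C^1(\overline\MO)$ with $0\le\psi\le Q$ and $\n\psi/y$ bounded and continuous in $\overline\MO$, such that:
\begin{enumerate}
\item $\MO_+=\MO\cap\{\psi<Q\}$ contains $\MO\cap\{y\le1\}$, and in $\MO_+$ the function $\psi$ is a $C^2$ solution of \eqref{EL} with $\psi_x>0$;
\item $\psi=0$ on $\N_0$, $\psi=Q$ on $\N\cup\Gamma$, and $p=p_H$ on $\Gamma$;
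\item $\psi\to\Psi_{\bar H}$ as $x\to-\infty$ and $\psi\to\Psi_H$ as $x\to+\infty$, together with the first derivatives, locally uniformly in $(0,\bar H)$ and $(0,H)$ respectively.
\end{enumerate}
\end{problem}

A solution of Problem \ref{P1} with $\sup M\le1-\eps$ solves Problem \ref{P2}. Indeed, $\ul\psi>\bar\psi$ forces $\ul p<\bar p$, and then $\ul\psi=\Psi_{\ul H}$. Conversely, a solution of Problem \ref{P2} on which the truncation is inactive gives a solution of Problem \ref{P1}. The validity of \eqref{euler} across $\pt\Z$ is checked in Proposition \ref{p:exist}.

Subsonic states have $m<1$. Hence every solution of Problem \ref{P1} satisfies $Q<\ul H^2/2<1/2$.

\subsection{The pressure and the flow angle}
Where $\n\psi\ne0$, write $\bu=|\bu|\be$ with $\be=(\cos\theta,\sin\theta)$, and put $\bn=(-\sin\theta,\cos\theta)$.

\begin{lemma}\label{l:ptheta}
If $\psi\in C^2$ solves \eqref{EL} and $\n\psi\neq0$, then
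\begin{equation}\label{ptheta}
\n^\perp\theta=\mathsf A\n p-\bb,\qquad \mathsf A=\frac{\be\otimes\be}{m^2F_{mm}}+\frac{\bn\otimes\bn}{m^2g},\qquad \bb=\frac{\sin\theta}y\,\be .
\end{equation}
Moreover, with $\mathbf c=y^{-1}\mathsf A(\sin\theta\,\be-\cos\theta\,\bn)$, one has in the weak sense
\begin{equation}\label{peq}
\n\cdot(\mathsf A\n p)=\n\cdot\bb=\mathbf c\cdot\n p-\frac{2\sin^2\theta}{y^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let the subscripts $s$ and $n$ denote derivatives along $\be$ and $\bn$. The normal momentum equation is $p_n=-m^2g\,\theta_s$. Since $\n\cdot\be=\theta_n$, the continuity equation is $m_s/m+\theta_n+y^{-1}\sin\theta=0$. Also $p_s=-mF_{mm}m_s$. Inserting these relations into $\n^\perp\theta=\theta_n\be-\theta_s\bn$ gives \eqref{ptheta}. Inserting them into
\[
\n\cdot\bb=y^{-1}(\theta_s\cos\theta+\theta_n\sin\theta)-y^{-2}\sin^2\theta
\]
gives \eqref{peq}.
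\end{proof}

\section{The variational problem in truncated domains}\label{s:var}

In Sections \ref{s:var}--\ref{s:far} and in the appendix, $\eps$ is fixed and $\bar M$ ranges over a class
\[
\mathscr K=\{\bar M\in\mathscr A:\ K_0^{-1}\le\bar M\le1-\eps,\ \|\bar M\|_{C^{1,1}}\le K_0\},
\]
which is compact in $C^1$. Constants may depend on $\g$, $\N$, $\eps$ and $K_0$, and are then called \emph{uniform}. Local estimates are made in $\{y>y_*\}$ for some $y_*>0$. They may also depend on $y_*$ and, unless we say otherwise, on a positive lower bound for $H$.

Let $\Sigma=\{1\le y<\bar H,\ x\ge N(y)\}$ and $\Omega=(\R\times(0,\bar H))\setminus\Sigma$. We always write $\phi=Q-\psi$. For $H\in(0,1]$ define
\[
J(\psi;D)=\int_Dy\Big[F\Big(\frac{|\n\psi|}y,\psi\Big)+\lambda_H\chi_{\{\psi<Q,\ y<1\}}\Big]dX .
\]
A function $\psi\in H^1_{\rm loc}(D)$ with $\Psi_{\bar H}\le\psi\le\Psi_H$ is a \emph{local minimizer} in $D$ if, for each $D'\Subset D$, it minimizes $J(\cdot;D')$ among functions $\tilde\psi\le Q$ with $\tilde\psi-\psi\in H_0^1(D')$.

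Let $\frac{1+\bar H}2\le b<\bar H$, $L>2+\max_{[1,b]}|N|$ and $R=(-L,L)\times(0,b)$. The \emph{truncated problem} is to minimize $J(\cdot;R)$ among all $\psi\in H^1(R)$ with $\psi\le Q$ and
\[
\psi=0\text{ on }\{y=0\},\quad \psi=Q\text{ on }\Sigma\cup\{y=b\},\quad \psi(-L,\cdot)=\Psi_b,\quad \psi(L,\cdot)=\Psi_H .
\]

\begin{lemma}\label{l:barrier}
The truncated problem has a minimizer. Every minimizer satisfies $\Psi_b\le\psi\le\Psi_H$.
\end{lemma}

\begin{proof}
Linear interpolation between $\Psi_b$ and $\Psi_H$ on $-L<x<-L+1$ gives an admissible function of finite energy. The direct method then gives a minimizer.

Let $\mathcal G$ be a primitive of $z\mapsto F_m(\mathfrak m(p_H,z),z)>0$. By convexity,
\begin{equation}\label{calib}
F(m,z)\ge p_H+m\,\mathcal G'(z),\qquad\text{with equality at }m=\mathfrak m(p_H,z).
\end{equation}
Consider $E=\{\psi>\Psi_H\}\subset\{y<H\}$. Almost everywhere on $\{\psi=Q\}$ we have $m=0$ and $F-\lambda_H=p_H$. Therefore
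\begin{align*}
J(\psi;E)-\lambda_H\int_Ey&\ge\int_E\big(yp_H+|\n\mathcal G(\psi)|\big)\ge\int_E\big(yp_H+\pt_y\mathcal G(\psi)\big)\\
&=\int_E\big(yp_H+\pt_y\mathcal G(\Psi_H)\big)=J(\Psi_H;E)-\lambda_H\int_Ey .
\end{align*}
The first equality holds because $(\mathcal G(\psi)-\mathcal G(\Psi_H))_+\in H^1_0(R)$. Since $\min\{\psi,\Psi_H\}$ is admissible, equality holds throughout, and so $\psi_x=0$ a.e.\ in $E$. Thus $(\psi-\Psi_H)_+$ is independent of $x$, and hence zero.

For the lower bound, apply \eqref{calib} with $p_b$ in place of $p_H$ on $\{\psi<\Psi_b\}$. There the last term of $J$ is the same for $\psi$ and $\Psi_b$, and the same argument applies.
\end{proof}

\begin{lemma}\label{l:basic}
Let $\psi$ be a local minimizer in $D$.
\begin{itemize}
\item[(i)] $\psi$ is locally H\"older continuous, and it is a $C^{2,\alpha}_{\rm loc}$ solution of \eqref{EL} in $\{\phi>0\}$.
\item[(ii)] $\mathscr D\psi\le C$ in $D$. If $D'\subset D$ is open and $\phi>0$ a.e.\ in $D'\cap\{y<1\}$, then $|\mathscr D\psi|\le C$ in $D'$ and $\psi\in C^{1,\beta}_{\rm loc}\cap H^2_{\rm loc}(D')$. In particular this holds in $\{y>1\}$.
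\item[(iii)] A minimizer of the truncated problem is locally H\"older continuous in $R$, and locally $C^{1,\beta}$ up to $(\N\cap R)\setminus\{A\}$.
\end{itemize}
The same estimates hold for $\phi(X_0+r\,\cdot)/r$, $r\le1$, in terms of its supremum.
\end{lemma}

\begin{proof}
By \eqref{Fz}, the integrand of $J$ differs from $g^*|\n\phi|^2/(2y)$ by a bounded function. Compare $\phi$ in $B_r$ with the solution $h\ge0$ of $\n\cdot(\n h/y)=0$ that has the same boundary values. This gives $\int_{B_r}|\n(\phi-h)|^2\le Cr^2$, and Morrey's iteration gives H\"older continuity. The first variation in the open set $\{\phi>0\}$ is \eqref{EL}.

Let $0\le\eta\in C_0^\infty(D)$. Replacing $\phi$ by $(\phi-t\eta)_+$ does not increase the last term of $J$. Since $F$ is increasing in $m$ and Lipschitz in $z$, letting $t\to0+$ gives $\mathscr D\psi\le C$. In $D'$ the competitor $\phi+t\eta$ does not increase that term either, which gives $\mathscr D\psi\ge-C$.

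The rest is standard. Consider a uniformly elliptic equation $\n\cdot\mathbf A(X,\phi,\n\phi)\in L^\infty$ with $\mathbf A$ Lipschitz in $(X,\phi)$. Its bounded solutions are $H^2_{\rm loc}$. They are $C^{1,\beta}$ in the interior and up to $C^{1,\bar\alpha}$ boundary portions on which they vanish (\cite{Lie}). Schauder estimates for \eqref{nondiv} then give $C^{2,\alpha}$. Finally, the subsolution $\phi$ decays at a H\"older rate at $\pt\Sigma$, because $\Omega$ satisfies an exterior cone condition (\cite[Section 8.10]{GT}). Rescaling preserves all structure constants.
\end{proof}

If $B_r(X)\subset\{\phi>0\}$, the Harnack inequality and the planar gradient estimate for \eqref{nondiv} (\cite[Sections 9.8 and 12.2]{GT}) give
\begin{equation}\label{harnack}
\sup_{B_{r/2}(X)}\phi\le C\Big(\inf_{B_{r/2}(X)}\phi+r^2\Big),\qquad |\n\phi(X)|\le C\Big(\frac{\phi(X)}r+r\Big).
\end{equation}

\begin{proposition}\label{p:mono}
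The minimizer of the truncated problem is unique and satisfies $\psi_x\ge0$. It depends continuously on $H\in(0,1]$, locally uniformly in $R$.
\end{proposition}

\begin{proof}
Extend minimizers by $\Psi_b$ for $x<-L$ and by $\Psi_H$ for $x>L$. Let $\psi_1,\psi_2$ be minimizers and put $\psi_1^t(x,y)=\psi_1(x-t,y)$ for $t\ge0$. By Lemma \ref{l:barrier}, $\max\{\psi_1^t,\psi_2\}$ is admissible, and $\min\{\psi_1^t,\psi_2\}$ is the translate of an admissible function. The sum of their energies equals that of $\psi_1^t$ and $\psi_2$, so both are minimal.

Taking $t=0$ and using weak compactness, we see that there is a largest minimizer $\psi^+$ and a smallest one $\psi^-$. Taking $\psi_1=\psi_2=\psi^\pm$ and $t>0$, we see that both are nondecreasing in $x$.

For $t>0$ consider the monotone minimizer $\psi_3=\max\{(\psi^+)^t,\psi^-\}\ge\psi^-$. It coincides with $\psi^-$ for $x<-L+t$. By monotonicity every component of $\{\psi_3<Q\}$ meets this set. The strong maximum principle gives $\psi_3=\psi^-$ in $\{\psi_3<Q\}$. By continuity and monotonicity the equality holds in all of $R$. Letting $t\to0$ gives $\psi^+=\psi^-$.

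Now let $H_n\to H$. Take the minimizer for $H$ and compress its part over $[L-1,L]$ onto $[L-1,L-\delta]$. On $[L-\delta,L]$ interpolate linearly between $\Psi_H$ and $\Psi_{H_n}$. The result is admissible for $H_n$, and the energy changes by $O(\delta)+o(1)$ as $n\to\infty$. By lower semicontinuity, every weak limit of the minimizers for $H_n$ is the minimizer for $H$. The convergence is locally uniform by Lemma \ref{l:basic}.
\end{proof}

\section{Regularity of minimizers and of the free boundary}\label{s:reg}

\subsection{Lipschitz regularity and nondegeneracy}
The next two lemmas adapt arguments of \cite{AC81,ACF84}.

\begin{lemma}\label{l:lip}
There are $K,r_0>0$ with the following property. If $\psi$ is a local minimizer in $D\supset B_r(X_0)$, $r\le r_0$, and $\phi\ge Kr$ in $B_{r/4}(X_0)$, then $\phi>0$ in $B_r(X_0)$. Consequently
\begin{equation}\label{lip}
|\n\phi|\le C(1+\phi/d),\qquad d=\min\{r_0,\dist(\cdot,\pt D)\}.
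\end{equation}
\end{lemma}

\begin{proof}
We may assume $B_r(X_0)\Subset D$. In $B_r\setminus B_{r/4}$ put $h=\frac{Kr}3\big(\frac r{|X-X_0|}-1\big)$ and $w=(h-\phi)_+$. Then $w$ vanishes on both circles. Also $|\n h|\ge K/3$, and $\n\cdot(\n h/y)\ge cK/r$ if $r_0$ is small. Hence
\[
\int_{\{w>0\}}\frac{|\n\phi|^2-|\n h|^2}y=\int\frac{|\n w|^2-2\n h\cdot\n w}y\ge c\int|\n w|^2+\frac{cK}r\int w .
\]
Consider the bounded remainder of the integrand of $J$ when $\phi$ is replaced by $\phi+w$. By \eqref{Fz} it increases by at most $Cw$ where $|\n\phi|\ge y$. At the other points of $\{w>0\}$ it increases by at most $C\le C'K^{-2}|\n w|^2$. For large $K$, minimality therefore forces $w=0$, and so $\phi>0$ in $B_r(X_0)$.

Let $\phi(X)>0$ and $s=\dist(X,\{\phi=0\})$. If $s\ge d/2$, then \eqref{lip} follows from \eqref{harnack}. Otherwise $B_{2s}(X)$ contains a zero of $\phi$, so $\inf_{B_{s/2}(X)}\phi<2Ks$. Then \eqref{harnack} gives $|\n\phi(X)|\le C$.
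\end{proof}

\begin{lemma}\label{l:nondeg}
There are $c_0,r_0>0$, independent of $H$, with the following property. Let $r\le r_0$. Let $\psi$ be a local minimizer in $D\Supset B_{2r}$, or a minimizer of the truncated problem with $R\Supset B_{2r}$. Let $\mathcal S$ be the plane, or a horizontal strip with $\phi=0$ on $\pt\mathcal S\cap B_{2r}$. If
\[
B_r\cap\mathcal S\subset\{y<1\}\qquad\text{and}\qquad \sup_{B_{2r}\cap\mathcal S}\phi<c_0\sqrt{\lambda_H}\,r,
\]
then $\phi=0$ in $B_r\cap\mathcal S$.
\end{lemma}

\begin{proof}
All modifications and integrals are restricted to $\mathcal S$. Let $X_0$ be the center of the balls, $\delta=c_0\sqrt{\lambda_H}$, and $h=2\delta r\big(1-(r/|X-X_0|)^j\big)_+$. For a large fixed $j$, in the annulus $B_{2r}\setminus B_r$ we have
\[
|\n h|\le C\delta,\qquad \mathscr D(Q-h)\ge c\delta/r-C(1+\delta).
\]
Compare $\phi$ with $\min\{\phi,h\}$ in $B_{2r}$, and put $w=(\phi-h)_+$. By the convexity of $F$ in $m$, by \eqref{Fz}, and by an integration by parts, the energy in the annulus decreases by at least
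\[
\int_{B_{2r}\setminus B_r}\big(\mathscr D(Q-h)-C\big)w-C\delta\int_{\pt B_r}\phi\ge-C\delta\int_{\pt B_r}\phi ,
\]
provided $r_0$ is small in terms of $c_0$. With $E=B_r\cap\{\phi>0\}$, minimality and the trace inequality give
\[
c\int_E|\n\phi|^2+(c\lambda_H-C\delta r)|E|\le C\delta\int_E\Big(|\n\phi|+\frac\phi r\Big)\le\frac c2\int_E|\n\phi|^2+C\delta^2|E| .
\]
Choosing first $c_0$ and then $r_0$ small, we obtain $|E|=0$.
\end{proof}

\subsection{Blow-up limits}
Locally uniform limits of local minimizers are local minimizers, also when $\bar M$ and $H$ vary and converge. Indeed, the functions are locally uniformly Lipschitz by \eqref{lip}. A competitor for the limit can therefore be glued to them across a thin shell, at a cost bounded by a multiple of the area of the shell. Lower semicontinuity completes the argument.

The same argument applies to blow-ups $\vp_n=\phi_n(X_n+r_n\,\cdot)/(r_ny_n)$ with $r_n\to0$. Their limits $\vp\ge0$ locally minimize
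\begin{equation}\label{frozen}
\int F(|\n\vp|,Q)+\lambda_H\chi_{\{\vp>0\}},
\end{equation}
where the last term is present only in the limit of the rescaled region $\{y<1\}$. Lemmas \ref{l:ptheta}, \ref{l:basic} and \ref{l:nondeg} hold for \eqref{frozen} with the same proofs and without lower order terms. In particular $\bb=0$ in \eqref{ptheta}, and in the sets $D'$ of Lemma \ref{l:basic}(ii) the function $\vp$ solves the homogeneous equation.

We use the following result of Alt, Caffarelli and Friedman \cite{ACF84}. \emph{Let $\mathcal F$ be smooth with $c\le\mathcal F'\le C$ and $0\le\mathcal F''(t)\le C/(1+t)$, and let $\lambda>0$. If $\vp\ge0$ locally minimizes $\int\mathcal F(|\n\vp|^2)+\lambda\chi_{\{\vp>0\}}$ in a planar domain, then $\pt\{\vp>0\}$ is locally a $C^{1,\beta}$ curve. The gradient is continuous up to this curve from the positive side, and on it $t=|\n\vp|^2$ satisfies $2t\mathcal F'(t)-\mathcal F(t)+\mathcal F(0)=\lambda$.} For \eqref{frozen} the last condition means $|\n\vp|=\Lambda_H$.

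\begin{lemma}\label{l:liouville}
Let $\vp\ge0$ be continuous in $\R^2$ and nonincreasing in $x$, with $\vp(0)=0$. Let $U$ be a component of $\{\vp>0\}$ in which $\n\cdot(g(|\n\vp|^2,Q)\n\vp)=0$. Suppose that $|\n\vp|\to\Lambda_H$ at every point of $\pt U\setminus\{0\}$, except possibly on one ray from the origin, along which $U$ is locally a half-plane. Then $U$ is a half-plane, and $\vp$ is affine in $U$ with slope $\Lambda_H$.
\end{lemma}

\begin{proof}
It suffices to show that $\vp$ is affine in $U$. If $\vp_x\equiv0$ in $U$, this follows from the equation. Otherwise $\vp_x<0$ in $U$ by the strong maximum principle. Then the flow angle of $-\vp$ takes values in $(-\pi,0)$. On the exceptional ray it equals a constant $\theta_0$ wherever $\n\vp\ne0$. If there is no such ray, put $\theta_0=0$.

Let $p=\Pi(|\n\vp|,Q)$. Let $T$ be smooth, with $0\le T'\le1$ and $T'$ compactly supported in $(-\infty,P(Q))\setminus\{p_H\}$. For $\eta\in C_0^\infty(\R^2\setminus\{0\})$, \eqref{ptheta} gives
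\[
\int_U\eta^2T'(p)\,\mathsf A\n p\cdot\n p=\int_U\eta^2\,\n^\perp\theta\cdot\n T(p)=-\int_U(\theta-\theta_0)\,\n^\perp(\eta^2)\cdot\n T(p).
\]
There is no boundary term, because $\theta=\theta_0$ on the ray and $T'(p)=0$ near the rest of $\pt U\setminus\{0\}$. The matrix $\mathsf A$ is uniformly elliptic where $T'(p)\ne0$. Hence $\int_U\eta^2T'(p)|\n p|^2\le C\int|\n\eta|^2$.

Logarithmic cutoffs at $0$ and at infinity now give $T'(p)\n p=0$. Since $T$ is arbitrary, $p$ is constant in $U$. By \eqref{ptheta} so is $\theta$.
\end{proof}

\subsection{Regularity of the free boundary}
Put $\bmm=\n\phi/y$ and $\Gamma=\pt\{\phi>0\}\cap\{0<y<1\}$. Note that $\Gamma\subset\{y\ge H\}$. From now on we set $p=p_H$ in $\{\phi=0,\ y<1\}$.

\begin{proposition}\label{p:fb}
Let $\psi$ be a local minimizer in $\{0<y<1\}$ with $\psi_x\ge0$. Then $\Gamma$ is locally a $C^{2,\alpha}$ curve, $\psi$ is $C^{2,\alpha}$ up to $\Gamma$ from $\{\phi>0\}$, and $|\bmm|=\Lambda_H$ on $\Gamma$. There is a uniform modulus of continuity $\omega$ such that
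\begin{equation}\label{modulus}
|\bmm(X)-\bmm(X_0)|\le\omega\big(|X-X_0|/d_0\big),\qquad d_0=1-y_0,
\end{equation}
whenever $X_0\in\Gamma$, $\phi(X)>0$ and $|X-X_0|\le cd_0$.
\end{proposition}

\begin{proof}
\emph{Step 1. Flatness.} Consider blow-ups at free boundary points $X_n$ with $r_n/(1-y_n)\to0$. They are uniformly Lipschitz, by \eqref{lip} and Gronwall's inequality. A limit $\vp$ locally minimizes \eqref{frozen} in $\R^2$, and $0\in\pt\{\vp>0\}$ by Lemma \ref{l:nondeg}.

By Lemma \ref{l:liouville}, $\{\vp>0\}$ consists of one or two half-planes. If there were two, a blow-down would show that $\Lambda_H|\nu\cdot X|$ is a local minimizer for some unit vector $\nu$. This function is positive a.e.\ but is not a solution, contrary to Lemma \ref{l:basic}(ii). Hence $\vp=\Lambda_H(\nu\cdot X)_+$.

Compactness, Lemma \ref{l:nondeg} and interior estimates now give the following. For each $\delta\in(0,\frac1{100}]$ there is a uniform $\sigma(\delta)>0$ such that, for $X_0\in\Gamma$ and $r\le\sigma(\delta)d_0$, some unit vector $\nu=\nu_\delta(X_0,r)$ satisfies
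\begin{equation}\label{flat}
\begin{aligned}
&\phi=0&&\text{in }B_r(X_0)\cap\{\nu\cdot(X-X_0)\le-\delta r\},\\
&\phi>0,\ \ |\bmm-\Lambda_H\nu|\le\delta&&\text{in }K_\delta(X_0,r):=B_r(X_0)\cap\{\nu\cdot(X-X_0)>\delta r\}.
\end{aligned}
\end{equation}
Suppose that $\phi(X)>0$, that $X_0$ is a nearest point of $\Gamma$, and that $s=|X-X_0|$ is small. Then $B_s(X)\subset\{\phi>0\}$, which forces $X\in K_\delta(X_0,2s)$. Hence $p$ is continuous across $\Gamma$.

\emph{Step 2. Decay of the energy of $p$.} Fix $\delta_0$ small. Then $\Lambda_H/2\le m\le2\Lambda_H$ in $B_{cd_0}(X_0)\cap\{\phi>0\}$ for a uniform $c$. Test $\n\cdot(\mathsf A\n p-\bb)=0$ with $\eta^2(\pm(p-p_H)-t)_+$ and let $t\to0+$. This shows that $p\in H^1_{\rm loc}(B_{cd_0}(X_0))$ and
\[
\int\eta^2|\n p|^2\le C\int(p-p_H)^2|\n\eta|^2+C\int\eta^2 .
\]
By \eqref{flat}, $p-p_H$ vanishes on a fixed fraction of each annulus $B_r\setminus B_{r/2}$ centered at $X_0$. So the Poincar\'e inequality shows that $\mathcal E(r)=\int_{B_r(X_0)}|\n p|^2$ satisfies
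\[
\mathcal E(r/2)\le C\big(\mathcal E(r)-\mathcal E(r/2)\big)+Cr^2 .
\]
Iteration gives $\mathcal E(r)\le C(r/d_0)^{2\beta}$ for some $\beta\in(0,1)$. By \eqref{ptheta} and $p=\Pi(m,\psi)$ we have $|\n\bmm|\le C(|\n p|+1)$. Hence the same decay holds for $\int_{B_r\cap\{\phi>0\}}|\n\bmm|^2$.

\emph{Step 3. H\"older continuity of the normal.} Let $\mathbf a(X_0,r)$ be the mean of $\bmm$ over the convex set $K_{\delta_0}(X_0,r)$. The Poincar\'e inequality gives
\[
\int_{K_{\delta_0}(X_0,r)}|\bmm-\mathbf a(X_0,r)|^2\le Cr^2(r/d_0)^{2\beta}.
\]
Let $X_1\in\Gamma$, $B_{r'}(X_1)\subset B_r(X_0)$, $r'\ge r/4$ and $\delta\le\delta_0$. By \eqref{flat}, $K_\delta(X_1,r')$ meets $K_{\delta_0}(X_0,r)$ in a set of area at least $r^2/20$. Therefore
\[
|\mathbf a(X_0,r)-\mathbf a(X_1,r')|\le C(r/d_0)^\beta,\qquad |\mathbf a(X_0,r)-\Lambda_H\nu_\delta(X_0,r)|\le\delta+C(r/d_0)^\beta .
\]
Summing over dyadic radii, we find that $\mathbf a(X_0)=\lim_{r\to0}\mathbf a(X_0,r)$ exists and that
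\[
|\mathbf a(X_0)-\mathbf a(X_1)|\le C(|X_0-X_1|/d_0)^\beta,\qquad |\mathbf a(X_0)-\Lambda_H\nu_\delta(X_0,r)|\le\delta+C(r/d_0)^\beta .
\]
Since $\delta$ is arbitrary, \eqref{flat} shows that $\Gamma$ is locally a differentiable graph with normal $\mathbf a/\Lambda_H$. So it is $C^{1,\beta}$. The last observation of Step 1 gives \eqref{modulus} with $\bmm(X_0)=\mathbf a(X_0)$.

\emph{Step 4. Higher regularity.} By \cite{Lie}, $\psi$ is $C^{1,\beta}$ up to $\Gamma$, possibly with a smaller $\beta$. As in \cite{KN}, write the normal coordinate as a function $h(s,z)$ of the tangential coordinate $s$ and of $z=\psi$. Then $h$ solves the Euler--Lagrange equation of $\int y(F-p_H)|h_z|\,ds\,dz$, and $p=p_H$ is its natural boundary condition on $z=Q$. The integrand is elliptic, $C^{1,1}$ in $z$, and smooth in the other variables. Difference quotients in $s$ and Schauder estimates for the conormal problem give $h\in C^{2,\beta}$. A second application gives $h\in C^{2,\alpha}$.
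\end{proof}

\section{Continuous fit and smooth fit}\label{s:fit}

\subsection{Choice of the outer pressure}

\begin{proposition}\label{p:fit}
There are uniform constants $H_0,r_1,C>0$ such that, for all $b$ and $L$, the minimizer of the truncated problem for some $H\in[H_0,1]$ satisfies
\begin{equation}\label{linear}
C^{-1}r\le\sup_{B_r(A)}\phi\le Cr\qquad\text{for }0<r\le r_1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal H$ be the set of those $H\in(0,1]$ for which $\phi(0,y_j)=0$ along some sequence $y_j\to1-$. Write $B_r'=B_r((0,1-r))$. Lemma \ref{l:barrier} shows that $1\notin\mathcal H$. Since $\phi\le Q$ and $\lambda_H\to\infty$ as $H\to0$, Lemma \ref{l:nondeg} applied to one fixed ball $B'_r$ gives a uniform $H_0\in\mathcal H$. We restrict $H$ to $[H_0,1]$.

If $H\notin\mathcal H$, then $\phi\not\equiv0$ in every $B_r'$. Lemma \ref{l:nondeg} then gives the lower bound in \eqref{linear}.

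If $H\in\mathcal H$, then every $B'_r$ contains a zero of $\phi$. By Lemma \ref{l:lip}, $\phi<Kr$ at some point within $r/4$ of the center. For a large uniform $K_1$, this point can be joined to every point of the segment $\{x=-K_1r,\ |y-1|\le r\}$ by a path of length at most $Cr$ that stays at distance at least $cr$ from $\Sigma$. Integrating \eqref{lip} along the path gives $\phi\le Cr$ on the segment. Since $\phi_x\le0$, the upper bound in \eqref{linear} follows.

By Proposition \ref{p:mono}, each of the two bounds holds on a closed subset of $[H_0,1]$. These two sets are nonempty and cover the interval, so they intersect.
\end{proof}

We call $(\psi,H)$ a \emph{fitted minimizer} for $\bar M\in\mathscr K$ if it is a locally uniform limit of pairs given by Proposition \ref{p:fit}, with $b\to\bar H$, $L\to\infty$, and profiles in $\mathscr K$ tending to $\bar M$. By Lemma \ref{l:basic}, fitted minimizers exist for every $\bar M\in\mathscr K$, and they form a compact family. Each of them is a local minimizer in $\Omega$, is nondecreasing in $x$, and equals $Q$ on $\Sigma$. It inherits \eqref{linear} and the conclusions of Lemmas \ref{l:basic} and \ref{l:nondeg} up to $\pt\Sigma$.

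\subsection{Smooth fit}
Let $\nu_A=(-1,N'(1))/\sqrt{1+N'(1)^2}$.

\begin{proposition}\label{p:smooth}
Uniformly over all fitted minimizers, $\phi(A+rX)/r\to\Lambda_H(\nu_A\cdot X)_+$ locally uniformly as $r\to0$, and $\bmm(X)\to\Lambda_H\nu_A$ as $X\to A$ in $\{\phi>0\}$. Moreover $\phi>0$ in $\Omega\cap\{y\ge1\}$ in a uniform neighborhood of $A$.
\end{proposition}

\begin{proof}
Take fitted minimizers $\phi_n$ and radii $r_n\to0$. Along a subsequence, the functions $\vp_n=\phi_n(A+r_n\,\cdot)/r_n$ converge locally uniformly to some $\vp$. The limit is nonincreasing in $x$, vanishes on $\Sigma_0=\{y\ge0,\ x\ge N'(1)y\}$, and satisfies
\begin{equation}\label{linear0}
C^{-1}r\le\sup_{B_r}\vp\le Cr\qquad\text{for all }r>0 .
\end{equation}
It locally minimizes \eqref{frozen} outside $\Sigma_0$, with the last term present only for $y<0$.

\emph{Step 1. The line $y=0$.} Put $x^*=\liminf_{y\to0-}\inf\{x:\vp(x,y)=0\}\in[-\infty,\infty]$.

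If $x_0<x^*$, then $\vp>0$ in a lower half-disc centered at $(x_0,0)$. By Lemma \ref{l:basic}(ii) and the strong maximum principle, $\vp$ is a positive solution near $(x_0,0)$ outside $\Sigma_0$.

If $x_0>x^*$, there are $r>0$ and $y_j\uparrow0$ such that $\vp(x,y_j)=0$ for $x\ge x_0-2r$. For large $j$, the function $\vp$ is as small as we like in $B_{2r}((x_0,0))\cap\{y_j<y<0\}$. Apply Lemma \ref{l:nondeg} in the strips $\{y_j<y<y_l\}$ and let $l\to\infty$. It follows that $\vp=0$ in a lower half-disc centered at $(x_0,0)$.

\emph{Step 2. $x^*=0$.} In a sector $\{|\vartheta|<\vartheta_0\}$ with polar coordinates $(r,\vartheta)$ and $\vartheta_0\ne\pi/2$, consider $h=r^\beta(\cos\vartheta-\cos\vartheta_0)$. For $\beta=1$, the quantity $r\,a_{ij}h_{ij}$ has the sign of $-\cos\vartheta_0$ and is bounded away from zero. Hence $a_{ij}h_{ij}$ has this sign for all $\beta$ close to $1$.

Suppose $x^*>0$. Near the origin, $\vp$ is then a positive solution in a closed sector of opening larger than $\pi$, with the vertex removed. The maximum principle gives $\vp\ge ch$ with $\beta<1$, contrary to \eqref{linear0}.

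Suppose $x^*<0$. Near the origin, $\vp$ then vanishes outside a sector of opening smaller than $\pi$. Using a slightly larger sector we get $\vp\le Ch$ with $\beta>1$, again contrary to \eqref{linear0}.

\emph{Step 3. Identification of $\vp$.} By Steps 1 and 2, $\vp$ vanishes near the positive $x$-axis and is positive on the negative $x$-axis. By the strong maximum principle it is positive in $\{y>0\}\setminus\Sigma_0$. Thus $\pt\{\vp>0\}\setminus\{0\}$ consists of the ray $\{x=N'(1)y,\ y>0\}$ and of free boundary points in $\{y<0\}$. Lemma \ref{l:liouville} applies to every component of $\{\vp>0\}$. The component adjacent to the ray is $\{\nu_A\cdot X>0\}$. Another component would be an opposite half-plane, in which $\vp_x>0$. Hence $\vp=\Lambda_H(\nu_A\cdot X)_+$.

\emph{Step 4. The gradient.} Let $X_n\to A$ in $\Omega$, with $\phi_n(X_n)>0$ or $y_n\ge1$. Take $r_n=|X_n-A|$ and assume that $Z_n=(X_n-A)/r_n\to Z$. Lemma \ref{l:nondeg} excludes $\nu_A\cdot Z<0$.

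If $\nu_A\cdot Z>0$, or if $Z$ lies on the ray of Step 3, then interior or boundary $C^{1,\beta}$ estimates give $\n\vp_n(Z_n)\to\Lambda_H\nu_A$. In the remaining case $Z$ lies in $\{y<0\}$ and is a limit of free boundary points of $\vp_n$. Apply \eqref{modulus} at these points, both to $Z_n$ and to $Z+t\nu_A$. Letting $n\to\infty$ and then $t\to0+$ gives the same limit.

Finally, $\n\phi_n=0$ at the zeros of $\phi_n$ in $\Omega\cap\{y>1\}$, so $X_n$ is not such a zero for large $n$. If $y_n=1$, then $\nu_A\cdot Z>0$ and again $\phi_n(X_n)>0$.
\end{proof}

\section{Far fields behavior and the stagnation zone}\label{s:far}

\begin{proposition}\label{p:exist}
Every fitted minimizer solves Problem \ref{P2} and has the properties in Theorem \ref{T1}(c). The flow \eqref{flow} satisfies the mass and momentum equations weakly in $\MO$. The pressures of all fitted minimizers are equicontinuous on $\overline\Omega$. Moreover $p\ge p_H$ on $\N_0$, and, uniformly in $y$, $p\to\bar p$ as $x\to-\infty$ and $p\to p_H$ as $x\to+\infty$.
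\end{proposition}

\begin{proof}
Put $k(y)=\inf\{x:\phi(x,y)=0\}$, so that $\{\phi>0\}=\{x<k(y)\}$. By Proposition \ref{p:smooth} and Lemma \ref{l:nondeg}, $k(1)=0$ and $k(y)\to0$ as $y\to1-$.

\emph{Step 1. Limits at infinity.} The monotone limits $\psi_\pm(y)=\lim_{x\to\pm\infty}\psi(x,y)$ are continuous on $[0,\bar H]$. They are local minimizers, $\psi_+$ in $\{0<y<1\}$ and $\psi_-$ in $\{0<y<\bar H\}$. By \eqref{crocco} the pressure is constant on each component $(y_1,y_2)$ of $\{y>0:\psi_\pm<Q\}$.

If $0<y_1<1$, this pressure is $p_H<\min P$ by Proposition \ref{p:fb}. Then $\psi_\pm'\ne0$ on $(y_1,y_2)$, although $\psi_\pm=Q$ at both ends. This is impossible, so only the first component $(0,H_\pm)$ meets $(0,1]$. Since $\psi_\pm\ge\Psi_{\bar H}$ near $y=0$, the pressure on this component is at most $\bar p$. Hence $\psi_\pm=\Psi_{H_\pm}$ there.

Because $k(1)=0$, we have $H_->1$. The function $\psi_-$ is $C^1$ in $(1,\bar H)$, whereas $\Psi_{H_-}$ reaches $Q$ with positive slope. So $H_-=\bar H$. Because $k$ is finite just below $1$, we have $H_+<1$. Proposition \ref{p:fb} then gives $p_{H_+}=p_H$. Thus
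\[
\psi_-=\Psi_{\bar H},\qquad \psi_+=\Psi_H,\qquad H<1 .
\]
By interior estimates the convergence holds in $C^{2,\alpha}_{\rm loc}$ on $(0,\bar H)$ and $(0,H)$ respectively. It follows that $k>-\infty$ on $(0,\bar H)$ and $k=+\infty$ on $(0,H)$. By Lemma \ref{l:nondeg}, $k<\infty$ on $(H,1)$.

\emph{Step 2. The free boundary.} The set $\{\phi>0\}$ is connected. In it, $\psi_x\ge0$ is a nonzero $W^{2,2}_{\rm loc}$ solution of the linear equation obtained by differentiating \eqref{nondiv}. So $\psi_x>0$ there.

Suppose $\psi_x=0$ at a point of $\Gamma$. Then the tangent is horizontal, and Hopf's lemma gives $\psi_{xy}\ne0$. But differentiating $|\n\psi|^2=\Lambda_H^2y^2$ along $\Gamma$ gives $\psi_y\psi_{xy}=0$, with $\psi_y\neq0$. Hence $\psi_x>0$ on $\Gamma$.

So $\Gamma$ is the graph of $\Upsilon=k\in C^{2,\alpha}_{\rm loc}((H,1))$. Also $k(H)=+\infty$, for otherwise $\Gamma$ would contain a horizontal ray. Since $k$ is lower semicontinuous, $\Upsilon(H+)=+\infty$. Proposition \ref{p:smooth} gives $\Upsilon'=-\psi_y/\psi_x\to N'(1)$ as $y\to1-$. By Step 1 and \eqref{modulus}, $\bmm\to(0,-\Lambda_H)$ along $\Gamma$ as $x\to+\infty$. This gives the graph $y=f(x)$ with $f'\to0$.

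\emph{Step 3. Equicontinuity.} Proposition \ref{p:smooth} controls $\bmm$ and $p$ in a small ball $B_r(A)$. Outside this ball and close to the line $y=1$, the same proposition, Lemma \ref{l:nondeg} and monotonicity give $\phi\ge cr$ on the left and $\phi=0$ on the right. Above this line we use Lemma \ref{l:basic}. Below it we use Proposition \ref{p:fb} and interior estimates, and near the axis we use Lemma \ref{l:axis}.

This proves that $\n\psi/y$ is bounded and continuous in $\overline\MO$ and that the pressures are equicontinuous. The uniform limits of $p$ then follow from Step 1, and the bound on $\N_0$ from Lemma \ref{l:axis}. Since $\psi\in H^2_{\rm loc}(\MO)$ and $\n\bu=0$, $\n p=0$ a.e.\ in $\Z=\MO\cap\{\phi=0\}$, the equations hold weakly in all of $\MO$.

\emph{Step 4. The case $\bar M'(\bar H)\ge0$.} Suppose $\Z\ne\emptyset$. Then some ball in $\{\phi>0\}$ touches $\Z$ at a point $X_0\in\Omega\cap\{y>1\}$, and $\n\phi(X_0)=0$. By \eqref{Bdef}, $\B'(Q)\ge0$, so $\B'(\psi)\ge-C\phi$ near $X_0$. Since $m$ is small there, \eqref{nondiv} gives $\mathscr L\phi\le C\phi$ in the ball near $X_0$. Hopf's lemma yields $\n\phi(X_0)\neq0$, a contradiction.
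\end{proof}

\begin{lemma}\label{l:dead}
If $\bar M'(\bar H)<0$, there is $y_1\in(1,\bar H)$, depending only on $\g$ and $\bar M$, such that every fitted minimizer has $\phi=0$ in $\{y>y_1,\ x\ge N(y_1)+1\}$.
\end{lemma}

\begin{proof}
Now $\B'(Q)<0$. By \eqref{nondiv} there is $t>0$, independent of $N$ and $\eps$, such that $a_{ij}\phi_{ij}>2ta_{11}$ wherever $y>1$, $0<\phi\le t$ and $|\n\phi|\le2t$. Choose $y_1$ with $Q-\Psi_{\bar H}(y_1)\le t$, and let $x_0\ge N(y_1)+1$.

In the rectangle $\{|x-x_0|<1,\ y_1<y<\bar H\}$ we have $\phi\le t$, and $\phi=0$ on the horizontal sides. So $\phi-t(x-x_0)^2\le0$ on the boundary. By the choice of $t$ this function has no positive interior maximum. Hence $\phi(x_0,y)=0$ for $y>y_1$.
\end{proof}

\section{Uniqueness of the jet}\label{s:uniq}

Let $\psi$ solve Problem \ref{P2}, and write $\ul p=p_H$. We use the coordinates \eqref{xi} in
\[
\Delta=\{(y,z):\ 0<z<Q,\ \Psi_H^{-1}(z)<y<\Psi_{\bar H}^{-1}(z)\}.
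\]
One has $\xi_y=u/v$ and $\xi_z=-1/(y\rho v)$. The axial momentum equation becomes
\begin{equation}\label{divW}
\n_{y,z}\cdot\mathbf W=0,\qquad \mathbf W=(-u,\,yp).
\end{equation}
The field $\mathbf W$ is bounded. At the left and right sides of $\Delta$, $\xi$ tends to $+\infty$ and $-\infty$ respectively, and $\mathbf W$ tends to its far field values. As $z\to Q$, $\xi(y,z)$ increases to $k(y)=\inf\{x:\psi(x,y)=Q\}$.

\begin{proposition}\label{p:uniq}
Problem \ref{P2} has at most one solution.
\end{proposition}

\begin{proof}
Take two solutions with $\ul p_1\ge\ul p_2$, so that $\Delta_1\subset\Delta_2$. We compare them at the same point $(y,z)\in\Delta_1$. A direct computation gives
\[
I:=(\mathbf W_2-\mathbf W_1)\cdot\n(\xi_2-\xi_1)=\frac{E_{12}}{\rho_1|v_1|}+\frac{E_{21}}{\rho_2|v_2|},
\]
where
\[
E_{ij}=p_i-p_j+\rho_i\bu_i\cdot(\bu_i-\bu_j)=F(m_i,z)-F(m_j,z)-\bu_j\cdot(\rho_i\bu_i-\rho_j\bu_j),
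\]
without summation. The function $\rho\bu\mapsto F(|\rho\bu|,z)$ is strictly convex, with gradient $\bu$. Hence $I\ge0$, and $I=0$ only if $\n\xi_1=\n\xi_2$.

Let $T$ be smooth and bounded, with $T=0$ on $(-\infty,0]$ and $T'>0$ on $(0,\infty)$. By \eqref{divW}, the field $T(\xi_2-\xi_1)(\mathbf W_2-\mathbf W_1)$ has divergence $T'I$. It tends to zero at the right side of $\Delta_1$, because the incoming states agree. It also tends to zero at the left side. There the downstream states agree if $\ul p_1=\ul p_2$, and $\xi_2-\xi_1\to-\infty$ otherwise.

Integrate over $\Delta_1\cap\{z_0<z<z_1\}$ and let $z_0\to0$ and $z_1\to Q$. The length of the bottom side tends to zero, so
\[
\int_{\Delta_1}T'I=\int_{H_1}^{\bar H}T(k_2-k_1)\,y\,\big[p_2(k_2(y),y)-p_1(k_1(y),y)\big]\,dy .
\]
For $y<1$ the bracket equals $\ul p_2-\ul p_1\le0$. For $y>1$, the factor $T$ is positive only if $k_1<k_2\le N$. In that case $(k_1(y),y)\in\Z_1$, so $p_1=P(Q)\ge p_2$. Hence $T'I=0$, and $(\xi_2-\xi_1)_+$ is constant in $\Delta_1$. The constant is zero because $k_1(1)=k_2(1)=0$.

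Thus $\xi_2\le\xi_1$. In particular $\psi_1(x,1)\le\psi_2(x,1)$ for $x<0$, with equality at $A$. So $\pt_x\psi_1(A)\ge\pt_x\psi_2(A)$. Both gradients at $A$ are normal to $\N$, and therefore $\Lambda_{H_1}\ge\Lambda_{H_2}$. This means $\ul p_1\le\ul p_2$. So the outer pressures agree, and exchanging the two solutions gives $\xi_1=\xi_2$.
\end{proof}

Therefore Problem \ref{P2} has exactly one solution, and it is a fitted minimizer.

\begin{lemma}\label{l:stab}
If $\bar M_n\to\bar M$ in $\mathscr K$, then $\psi_n\to\psi$ and $p_n\to p$ uniformly in $\overline\Omega$.
\end{lemma}

\begin{proof}
Compactness and uniqueness give $H_n\to H$, and $\psi_n\to\psi$ uniformly on bounded sets. For $x\le-L$ the function $\psi_n$ lies between its upstream limit and $\psi_n(-L,\cdot)$, and similarly for $x\ge L$. Hence the convergence is uniform in $\overline\Omega$.

Suppose that $p_n$ does not converge uniformly. By equicontinuity, along a subsequence $|p_n-p|\ge\delta$ on balls $B_r(X_n)\subset\Omega\setminus\{y=1\}$ of fixed radius. We may assume that $\phi_n(X_n+\cdot)$ and $\phi(X_n+\cdot)$ have a common limit in $B_r$. If the balls lie above $y=1$, or if the limit is positive somewhere, the convergence is $C^1$ on a smaller ball. Otherwise both functions vanish on a smaller ball, by Lemma \ref{l:nondeg}. In either case $p_n-p\to0$ there, a contradiction.
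\end{proof}

\section{Pressure estimates independent of the vorticity}\label{s:press}

Let $\psi$ be the solution of Problem \ref{P2}. Put $\mu=\max\bar M$ and $P^*=\max P$. Since $\frac d{ds}(\varrho_0^\g/\g)=\varrho_0\in[1,2]$,
\begin{equation}\label{mu}
\tfrac12\mu^2\le P^*-\bar p\le\mu^2,\qquad Q\le\tfrac12\mu\bar H^2 .
\end{equation}

\subsection{The outer pressure and a minimum principle}
The first estimate is a form of Borda's classical momentum argument.

\begin{lemma}\label{l:borda}
One has $\bar p-\ul p\le\mu\bar H^2\sup\ul u+(\bar H^2-1)\mu^2$.
\end{lemma}

\begin{proof}
Regard $\bar u$ and $\ul u$ as functions of $z$. Integrating \eqref{divW} over $\Delta$ gives
\[
\int_0^Q\bar u\,dz+\frac{\bar H^2}2\bar p=\int_0^Q\ul u\,dz+\frac12\ul p+\int_1^{\bar H}y\,p(k(y),y)\,dy .
\]
Now use $p\le P^*$ and \eqref{mu}.
\end{proof}

\begin{lemma}\label{l:min}
If $\inf p<\ul p$, then the infimum is attained on $\N\setminus\{A\}$. If the nozzle is convex, then $p\ge\ul p$.
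\end{lemma}

\begin{proof}
Suppose $\inf p<\ul p$. By Proposition \ref{p:exist} the infimum is attained at a point $X_0$ of $\MO_+\cup(\N\setminus\{A\})$. In $\MO_+$ we have $\sin\theta\ne0$. So \eqref{peq} and the strong minimum principle for weak supersolutions (\cite[Theorem 8.19]{GT}) exclude $X_0\in\MO_+$.

Now let the nozzle be convex. Near $X_0$ we have $m>0$, and $\theta$ is continuous up to $\N$ with boundary values $\theta_\N$. Eliminating $p$ from \eqref{ptheta} gives a uniformly elliptic equation for $\theta$ in divergence form, with bounded data. The function $\theta_\N$ is monotone and H\"older continuous, so
\[
\int|\theta_\N(s+t)-\theta_\N(s)|^2ds\le Ct^{1+\bar\alpha}.
\]
It therefore lies in $H^{1/2}_{\rm loc}$ and has an extension $\Theta\in H^1\cap C^0$ near $X_0$. Testing with $\eta^2(\pm(\theta-\Theta)-t)_+$ and letting $t\to0+$ shows that $\theta$, and hence $p$, is $H^1$ up to the wall near $X_0$.

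Let $\zeta\ge0$ be smooth and supported near $X_0$, and orient $\N$ along the flow. By convexity $\theta_\N$ is nonincreasing, so $\int_\Omega\n^\perp\theta\cdot\n\zeta=-\int_\N\zeta\,d\theta_\N\ge0$. Since $\bb$ is tangent to $\N$, Lemma \ref{l:ptheta} gives
\[
\int_\Omega\big(\mathsf A\n p\cdot\n\zeta+\zeta\,\mathbf c\cdot\n p\big)\ge2\int_\Omega\zeta\,\frac{\sin^2\theta}{y^2}.
\]
After flattening the wall and reflecting evenly, $p$ is a supersolution with an interior minimum. So $p$ is constant near $X_0$, which contradicts the last inequality.
\end{proof}

\subsection{The estimate at the wall}

\begin{proposition}\label{p:uniform}
Let $\eps=\frac12$ and $\mu\le\frac12$. Then $m\le C\mu$ in $\MO$, where $C$ depends only on $\g$ and $\N$.
\end{proposition}

\begin{proof}
All constants in this proof depend only on $\g$ and $\N$. The results of Sections \ref{s:var}--\ref{s:far} are used only qualitatively.

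By \eqref{ell}, $\ul u\le C\sqrt{P^*-\ul p}$. Lemma \ref{l:borda} and \eqref{mu} then give
\begin{equation}\label{drop}
\tfrac12\mu^2\le P^*-\ul p\le C\mu^2 .
\end{equation}
Define
\[
U=\{X\in\overline\Omega:\ P^*-p>2(P^*-\ul p)\},\qquad \tau=\log\frac{P^*-p}{2(P^*-\ul p)}\quad\text{in }U .
\]
Since $cm^2\le P^*-p$, it suffices by Lemma \ref{l:min} to prove that $\tau(X_0)\le C$ for every $X_0\in U\cap\N$.

\emph{Step 1. A uniformly elliptic system.} In $U$ we have $p<\ul p$, so $U\subset\MO_+\cup(\N\setminus\{A\})$. Also $P(\psi)>\ul p$, so
\[
\tfrac12(P^*-p)\le P(\psi)-p\le P^*-p\quad\text{in }U.
\]
By \eqref{ell}, the matrix $\mathsf B=(P^*-p)\mathsf A$ has eigenvalues in $[c,C]$. By \eqref{ptheta} and \eqref{drop},
\begin{equation}\label{tausys}
\n^\perp\theta+\mathsf B\n\tau+\bb=0,\qquad -\pi\le\theta\le0,\qquad m^2\ge c\mu^2e^\tau\qquad\text{in }U\cap\Omega .
\end{equation}
Moreover $\theta=\theta_\N$ on $U\cap\N$. Outside $U$ we let $\mathsf B$ be the identity and $\bb=0$.

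\emph{Step 2. Removal of the data.} Fix $K\ge1+\sup N'$. Then $\Omega=\{0<y<n(x-Ky)\}$ for a Lipschitz function $n$ with $1\le n\le\bar H$. The map $(x,y)\mapsto(x-Ky,\ y/n(x-Ky))$ is bi-Lipschitz from $\Omega$ onto $\R\times(0,1)$. Let $(s_0,1)$ be the image of $X_0$. Let $D$ and $D'$ be the preimages of
\[
(s_0-2,s_0+2)\times(\tfrac14,1)\qquad\text{and}\qquad(s_0-1,s_0+1)\times(\tfrac12,1).
\]
These are Lipschitz domains with constants independent of $X_0$, and $|\bb|\le4$ in $D$.

Extend $\theta_\N$ to a bounded H\"older function on $\R^2$. The requirement that $\mathsf B^{-1}(\n^\perp\tilde\theta+\bb)$ be curl free is a linear equation in divergence form for $\tilde\theta$, with matrix $\mathsf B/\det\mathsf B$. By \cite[Theorems 8.29 and 8.30]{GT} it has a solution $\tilde\theta\in H^1_{\rm loc}(D)$ with $\tilde\theta=\theta_\N$ on $\pt D$ and $\|\tilde\theta\|_{C^\beta(\overline D)}\le C$. Since $D$ is simply connected, there is $\tilde\tau$ with
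\[
\n^\perp\tilde\theta+\mathsf B\n\tilde\tau+\bb=0\quad\text{in }D .
\]
Caccioppoli's inequality for $\tilde\theta$ gives $\int_{B_r}|\n\tilde\tau|^2\le Cr^{2\beta}$ whenever $B_{2r}\subset D$. By Morrey's lemma and a chain of balls, $\tilde\tau$ is H\"older continuous in $\overline D$, with seminorm at most $C$. We normalize it so that $1\le\tilde\tau\le C$.

\emph{Step 3. Energy estimate.} Put $\vartheta=\theta-\tilde\theta$ and $w=(\tau-\tilde\tau)_+$ in $U\cap\overline D$, and $w=0$ elsewhere. Then $w$ is continuous and supported in $\{\tau\ge1\}$. Also $|\vartheta|\le C$, and
\begin{equation}\label{hom}
\n^\perp\vartheta+\mathsf B\n(\tau-\tilde\tau)=0\quad\text{in }U\cap D .
\end{equation}
Thus $\vartheta$ is a continuous solution of a homogeneous elliptic equation that vanishes on the wall. Testing with $\eta^2(\pm\vartheta-t)_+$ shows that $\vartheta$, and hence $\tau-\tilde\tau$, is locally $H^1$ up to the wall in $U$.

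Let $\eta$ be a Lipschitz cutoff that vanishes near the bottom and the lateral sides of $D$. Since $\vartheta$ has zero trace on the wall, $\int\n^\perp(\eta^2\vartheta)\cdot\n w=0$. So \eqref{hom} gives
\[
\int\eta^2\,\mathsf B\n w\cdot\n w=\int\vartheta\,\n^\perp(\eta^2)\cdot\n w,\qquad\text{and hence}\qquad\int_{D'}|\n w|^2\le C .
\]
For the same reason, $\int\mathsf B\n w\cdot\n\big(\eta^2(w-l)_+\big)=0$ for all $l\ge0$. After flattening and even reflection, De Giorgi's iteration yields
\begin{equation}\label{DG}
w(X_0)\le C\|w\|_{L^2(D')} .
\end{equation}

\emph{Step 4. Use of the mass flux.} Choose a ball $B_{r_2}\subset D'$ with $r_2\ge c$, on which $\osc\tilde\theta\le\frac14$. By the energy estimate, for each $r_1<r_2$ there is a concentric circle $\mathcal C$ of radius $r\in(r_1,r_2)$ with
\[
\int_{\mathcal C}|\n w|\le C\big(\log(r_2/r_1)\big)^{-1/2}.
\]
In $\{w>0\}$ we have $|\n\vartheta|\le C|\n w|$. So we can fix $r_1\ge c$ such that $\osc_{\mathcal C}w\le1$ and $\int_{\mathcal C\cap\{w>0\}}|\n\vartheta|\le\frac14$.

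If $w$ vanishes somewhere on $\mathcal C$, then $w\le1$ on $\mathcal C$. Otherwise $\mathcal C\subset U$ and $\osc_{\mathcal C}\theta\le\frac12$. Then $\mathcal C$ contains an arc of length $r$ whose tangent makes an angle at most $1$ with $\n\psi$. Integrating $\n\psi$ along this arc and using \eqref{mu} and \eqref{tausys}, we get
\[
\tfrac12\mu\bar H^2\ge Q\ge c\min_{\mathcal C}m\ge c\mu\min_{\mathcal C}e^{\tau/2}.
\]
So $w\le C$ on $\mathcal C$ in both cases. Together with the energy estimate and the Poincar\'e inequality, this gives $\|w\|_{L^2(D')}\le C$. Now \eqref{DG} yields $\tau(X_0)\le C$.
\end{proof}

\section{Removal of the subsonic truncation and the critical mass flux}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\eps=\frac12$ and $\mu\le M_0\le\frac12$. Proposition \ref{p:exist} gives a solution of Problem \ref{P2}, and $m\le C\mu$ by Proposition \ref{p:uniform}. If $M_0=M_0(\g,\N)$ is small, the truncation is inactive and $M\le C_0\mu$. The energy equation holds because $B=\B(\psi)$. This proves (a).

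Any solution of Problem \ref{P1} solves Problem \ref{P2} for all small $\eps$. So (b) follows from Proposition \ref{p:uniq}, and (c) from Proposition \ref{p:exist}.

The first assertion of (d) was shown in Section \ref{s:stream}. For the second, fix a small $\eps<1-\max\bar M$. For large $n$ all the profiles lie in one class $\mathscr K$. Let $M_\eps(p,s)$ be the Mach number of the true gas with pressure $p$ and Bernoulli value $s$ when this number is at most $1-\eps$. For all lower pressures put $M_\eps=1-\eps$. This function is uniformly continuous. For the solution of Problem \ref{P2} we claim that
\[
\sup_{\overline\Omega}M_\eps(p,\B(\psi))=\min\{\mathfrak M(\bar M),1-\eps\}.
\]
The points outside $\overline\MO$ contribute only the value taken on $\Gamma$. If the left side is less than $1-\eps$, the truncation is inactive and $\psi$ solves Problem \ref{P1}. If $\mathfrak M(\bar M)<1-\eps$, the solution of Problem \ref{P1} coincides with $\psi$ by Proposition \ref{p:uniq}. In the remaining case both sides equal $1-\eps$. This proves the claim.

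By Lemma \ref{l:stab}, $\min\{\mathfrak M(\bar M_n),1-\eps\}\to\min\{\mathfrak M(\bar M),1-\eps\}$. Since $\eps$ can be arbitrarily small, (d) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We return to the original variables. By \eqref{Qell} and Theorem \ref{T1}(d), $\mathfrak M$ is a continuous function of $Q\in(Q_-,Q_+)$. By \eqref{oscD}, $\max\bar M\le M_0$ for $Q$ close to $Q_-$, so $\mathfrak M<1$ there.

We claim that there is no solution for $Q$ close to $Q_+$. Given a solution, let $\ul\ell$ correspond to $\ul p$ as $\ell$ does to $\bar p$. The downstream state is subsonic and $\ul p<\bar p$, so $2D^*/(\g+1)<\ul\ell<\ell$. Conservation of mass between streamlines gives
\[
\ul H^2=2\int_0^{\bar H}y\Big(\frac\ell{\ul\ell}\Big)^{\frac1{\g-1}}\Big(\frac{\bar D-\ell}{\bar D-\ul\ell}\Big)^{\frac12}dy .
\]
As $Q\to Q_+$, both $\ell$ and $\ul\ell$ would tend to $2D^*/(\g+1)<D_*$. Then $\ul H\to\bar H>1$, which is impossible.

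So $\mathfrak M$ takes the value $1$ in $(Q_-,Q_+)$. The first point $Q_c$ at which it does so has the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(a) Along a streamline the quantity $(2+(\g-1)M^2)p^{(\g-1)/\g}$ is constant. By Lemma \ref{l:min}, $p\ge\ul p$, and $p\to\ul p$ downstream on every streamline. This gives \eqref{supM}. By \eqref{Qell} it can be written as $2+(\g-1)\sup M^2=2D^*/\ul\ell$, which gives the limit of $\ul p$.

(b) Consider the profiles $t\bar M$ with $0<t\le1$. By Theorem \ref{T1}(a) they admit solutions for small $t$. Suppose that $t_c\le1$ is the first value that does not, and let $\mu_c=t_c\mu$. By Theorem \ref{T1}(d) and \eqref{supM}, as $t\to t_c-$,
\[
\ul p\to\bar p(1-s)^a,\qquad a=\frac\g{\g-1},\qquad s=\frac{\g-1}{\g+1}(1-\mu_c^2).
\]
Bernoulli's inequality gives $(1-s)^{-a}\ge1+as/(1-s)$. Since $\bar p=1/\g$, it follows that
\[
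\bar p-\bar p(1-s)^a\ge\frac1\g\,\frac{as}{1+(a-1)s}\ge\frac{1-\mu_c^2}{\g+2}.
\]
For $t<t_c$ the downstream flow is subsonic and its sound speed is less than $1$. So Lemma \ref{l:borda} bounds the left side by $\mu_c\bar H^2+(\bar H^2-1)\mu_c^2$. Therefore
\[
\frac1{\g+2}\le\mu_c\bar H^2(1+\mu_c)\le\frac{\g+4}{(\g+3)^2}<\frac1{\g+2},
\]
a contradiction.

(c) Let $y_1$ be given by Lemma \ref{l:dead}, and take
\[
N(y)=K(y-1)+\log\frac{\bar H-y}{\bar H-1}.
\]
This nozzle is smooth and convex, so a solution exists by (b). For large $K$ we have $N(y)>N(y_1)+1$ for some $y>y_1$. Lemma \ref{l:dead} then shows that $\Z$ has interior points. The last assertion follows from uniqueness.
\end{proof}

\appendix
\section{Regularity at the axis}

The following argument is a variant of the iteration in \cite[Appendix A]{Li1}.

\begin{lemma}\label{l:axis}
For a fitted minimizer, $W=\psi/y^2$ is uniformly H\"older continuous in $\{0\le y\le H_0/2\}$, and there
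\[
\big|y^{-1}\n\psi(x,y)-(0,2W(x,0))\big|\le Cy^\beta .
\]
Moreover $p_H\le p\le\bar p$ on $\N_0$.
\end{lemma}

\begin{proof}
Since $\Psi_{\bar H}\le\psi\le\Psi_H$, the function $W$ is bounded and \eqref{nondiv} holds for $0<y<H_0$. It takes the form
\[
\mathcal LW:=a_{ij}W_{ij}+3y^{-1}a_{i2}W_i=\Pi_z,\qquad|\Pi_z|\le C_1 .
\]
Let $\mathcal Q_r=\{|x-x_0|<Kr,\ 0<y<r\}$ with $K$ large and $4r<H_0$. Let $V\ge0$ satisfy $|\mathcal LV|\le C_1$ in $\mathcal Q_{4r}$. The interior Harnack inequality gives
\[
V\ge\sigma:=\big(cV(x_0,r)-Cr^2\big)_+\quad\text{on }\{y=r,\ |x-x_0|\le2Kr\}.
\]
For $|x_1-x_0|<Kr$ and $t>0$, consider in $\{|x-x_1|<Kr,\ 0<y<r\}$ the function
\[
h=\frac\sigma2\Big(1+\frac yr-\frac{2(x-x_1)^2}{K^2r^2}\Big)+C_2(y^2-r^2)-\frac ty .
\]
In this rectangle
\[
\mathcal Ly=\frac{3a_{22}}y,\qquad |\mathcal L(x-x_1)^2|\le\frac{CKr}y,\qquad \mathcal Ly^2=8a_{22},\qquad \mathcal L\Big(-\frac1y\Big)=\frac{a_{22}}{y^3}.
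\]
So $\mathcal Lh\ge C_1$ if $K$ and $C_2$ are large. Also $h\le V$ on the top, on the lateral sides and near the bottom. Hence $h\le V$ in the rectangle. Putting $x=x_1$ and letting $t\to0$, we obtain
\[
\inf_{\mathcal Q_r}V\ge cV(x_0,r)-Cr^2 .
\]
Apply this to $W-\inf_{\mathcal Q_{4r}}W$ and to $\sup_{\mathcal Q_{4r}}W-W$, and add the results. This gives
\[
\osc_{\mathcal Q_r}W\le(1-c)\osc_{\mathcal Q_{4r}}W+Cr^2,
\]
and H\"older continuity follows by iteration.

The interior gradient estimate now gives $y|\n W|\le Cy^\beta$, and $y^{-1}\n\psi=y\n W+(0,2W)$. Finally, the bounds $\Psi_{\bar H}\le\psi\le\Psi_H$ give $\mathfrak m(\bar p,0)\le2W(x,0)\le\mathfrak m(p_H,0)$, which is the asserted bound on $p$.
\end{proof}

\end{document}
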